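\documentclass[11pt,reqno]{article}

\usepackage[utf8]{inputenc}
\usepackage[a4paper, margin=2.5cm, top=3cm, bottom=3cm]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}

\title{Note on the Khintchine Constant of Biased Coins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Keep each coordinate of a Euclidean unit vector independently with probability $q$, and add up the coordinates that remain. In connection with feedback arc sets, Zhou recently asked how small the expected absolute value of this sum can be, and conjectured that the infimum is $\min\{q,\sqrt2\,q(1-q)\}$. We prove that it is $\min\{q,1-q,\sqrt2\,q(1-q)\}$ for every $q\in(0,1)$. The conjecture is therefore true for $q\le 1/\sqrt2$ and false for all larger $q$.
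\end{abstract}

\section{Introduction}

Many probabilistic arguments in combinatorics need to know that a weighted sum of coin flips is, on average, not too close to zero. For fair coins the best possible statement is a classical theorem of Szarek~\cite{S76}, which gives the optimal constant in Khintchine's inequality: if $\varepsilon_1,\dots,\varepsilon_n$ are independent uniform signs, then $\E|\sum_j a_j\varepsilon_j|\ge \|a\|/\sqrt2$ for all $a\in\mathbb R^n$.\footnote{We always write $\|a\|=(\sum_j a_j^2)^{1/2}$ for the Euclidean norm.} Haagerup~\cite{H81} gave a Fourier-analytic proof, and Lata{\l}a and Oleszkiewicz~\cite{LO94} extended the theorem to coefficients in a normed space. Havrilla and Tkocz~\cite{HT21} found the optimal constant for symmetric variables that vanish with probability at least $1/2$.

All of these results concern symmetric distributions. For biased coins, the extremal coefficients turn out to depend on the bias. Let $B_1,B_2,\dots$ be independent variables that equal $1$ with probability $q$ and $0$ otherwise, and put
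\[
\kappa(q)=\inf\Big\{\E\Big|\sum_{j=1}^n a_jB_j\Big| \;:\; n\ge1,\ a\in\mathbb R^n,\ \|a\|=1\Big\}.
\]
Such sums appear when the vertices of a weighted digraph arrive at independent uniform times in $[0,1]$. For a vertex arriving at time $q$, the difference between its out-weight and its in-weight towards the earlier vertices has exactly this form. Zhou~\cite{Z26} solved the version of the problem in which the expectation is first integrated over $q$, and so found the optimal constant for minimum weight feedback arc sets in oriented graphs. The value of $\kappa(q)$ for fixed $q$ was left as an open problem~\cite[Section 5]{Z26}. The vectors $(1)$ and $(1,-1)/\sqrt2$ show that
\[
\kappa(q)\le\min\{q,\sqrt2\,q(1-q)\}.
\]
Zhou conjectured that equality holds for all $q\in(0,1)$, and observed that the case $q=1/2$ follows from Szarek's theorem. We determine $\kappa(q)$ for every $q$. The answer confirms the conjecture for $q\le1/\sqrt2$ and refutes it for $q>1/\sqrt2$.

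\begin{theorem}
\label{thm:kappa}
For every $q\in(0,1)$ we have $\kappa(q)=\min\{q,\,1-q,\,\sqrt2\,q(1-q)\}$.
\end{theorem}

The additional term comes from the fact that many tiny coefficients can shift the sum by a constant while contributing almost nothing to the norm. Indeed, take $a_1=1$ and $a_2=\dots=a_{N+1}=-1/(Nq)$. Then $\|a\|\ge1$, and the triangle and Cauchy--Schwarz inequalities give
\[
\E\Big|\sum_{j=1}^{N+1}a_jB_j\Big|\le \E|B_1-1|+\E\Big|1-\frac1{Nq}\sum_{j=2}^{N+1}B_j\Big|\le 1-q+\sqrt{\frac{1-q}{Nq}}.
\]
Letting $N\to\infty$ shows that $\kappa(q)\le1-q$. For the lower bound we therefore allow an arbitrary shift from the start. This makes the problem symmetric in $q$ and $1-q$, and it gives a statement that can be proved by induction.

\begin{theorem}
\label{thm:main}
Let $q\in(0,1)$. For all $c\in\mathbb R$ and $a\in\mathbb R^n$ we have
\[
\E\Big|c+\sum_{j=1}^n a_jB_j\Big|\ge\min\{q,\,1-q,\,\sqrt2\,q(1-q)\}\,\|a\|.
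\]
\end{theorem}

Taking $c=0$ and using the three examples above gives Theorem~\ref{thm:kappa}. When no coefficient is large, our proof follows the Fourier method of Haagerup~\cite{H81}, together with a convexity comparison similar to one used in~\cite{HT21}. For the remaining vectors we write a biased coin as a mixture of a fair coin and a constant, and condition on the one or two coins with the largest coefficients.

\section{Proof}

We begin with the Fourier estimate. For fair coins, Haagerup's argument is only needed under the first condition below, since otherwise the largest coefficient alone gives Szarek's bound. For biased coins this is no longer so, and we need the estimate in a slightly wider range.

\begin{lemma}
\label{lem:fourier}
Let $q\in(0,1)$, let $c\in\mathbb R$, and let $a\in\mathbb R^n$ satisfy $\|a\|=1$. Suppose that one of the following conditions holds:
\begin{enumerate}
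\item $a_j^2\le 1/2$ for all $j$; \label{itm:one}
\item $1/2\le a_1^2\le 11/20$, and $a_j^2\le1/4$ for all $j\ge2$. \label{itm:two}
\end{enumerate}
Then $S=c+\sum_j a_jB_j$ satisfies $\E|S|\ge\sqrt2\,q(1-q)$.
\end{lemma}

\begin{proof}
We may discard the coefficients that are zero. The identity $|x|=\frac2\pi\int_0^\infty(1-\cos xt)\,t^{-2}\,dt$ shows that every random variable $X$ with finitely many values satisfies
\begin{equation}
\label{eq:abs}
\E|X|=\frac2\pi\int_0^\infty\frac{1-\E\cos(tX)}{t^2}\,dt.
\end{equation}
Put $\theta=4q(1-q)\in(0,1]$ and $u_j=1/(2a_j^2)$. A direct computation gives $|\E e^{isB_j}|^2=1-\theta\sin^2(s/2)$. By independence and the AM--GM inequality with weights $a_j^2$,
\[
\E\cos(tS)\le|\E e^{itS}|=\prod_j\big(1-\theta\sin^2(a_jt/2)\big)^{1/2}\le\sum_j a_j^2\big(1-\theta\sin^2(a_jt/2)\big)^{u_j}.
\]
For $\lambda\in(0,1]$ and $u>0$, define
\[
I_\lambda(u)=\frac2\pi\int_0^\infty\frac{1-(1-\lambda\sin^2 s)^u}{s^2}\,ds.
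\]
We insert the bound on $\E\cos(tS)$ into~\eqref{eq:abs} and substitute $s=|a_j|t/2$ in the $j$-th term. This gives
\begin{equation}
\label{eq:sum}
\E|S|\ge\sum_j a_j^2\cdot\frac{|a_j|}{2}\,I_\theta(u_j)=\sqrt2\,q(1-q)\sum_j a_j^2\,\frac{I_\theta(u_j)}{\theta\sqrt{u_j}}.
\end{equation}

We first estimate $I_1$. Let $R_m$ be a sum of $m$ independent uniform signs. Since $\E\cos(sR_{2k})=\cos^{2k}s$, equation~\eqref{eq:abs} shows that for every integer $k\ge1$,
\[
I_1(k)=\E|R_{2k}|=2k\binom{2k}{k}4^{-k}.
\]
The last equality is standard, and follows by induction from $\E|R_{m+1}|-\E|R_m|=\Pr[R_m=0]$. In particular, $I_1(1)=1$, $I_1(2)=3/2$ and $I_1(k+1)=(1+\frac1{2k})I_1(k)$. The function $I_1$ is concave because its integrand is concave in $u$. Hence, for $k\le u\le k+1$,
\[
I_1(u)\ge\Big(1+\frac{u-k}{2k}\Big)I_1(k)\ge\sqrt{\frac uk}\;I_1(k).
\]
Applying this on consecutive intervals, we find that $I_1(u)/\sqrt u\ge I_1(k)/\sqrt k$ for all real $u\ge k$.

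Next we compare $I_\theta$ with $I_1$. If $u\ge1$, then convexity of $x\mapsto x^u$ gives
\[
(1-\theta\sin^2s)^u=(1-\theta+\theta\cos^2s)^u\le1-\theta+\theta(\cos^2s)^u,
\]
so $I_\theta(u)\ge\theta I_1(u)$. If $u\le1$, then $(1-\theta\sin^2s)^u\le1-u\theta\sin^2s$ by Bernoulli's inequality, so $I_\theta(u)\ge u\theta I_1(1)=u\theta$. Altogether,
\[
\frac{I_\theta(u_j)}{\theta\sqrt{u_j}}\ge
\begin{cases}
1/(\sqrt2\,|a_j|)&\text{if }a_j^2\ge1/2,\\
1&\text{if }a_j^2\le1/2,\\
3/(2\sqrt2)&\text{if }a_j^2\le1/4.
\end{cases}
\]

It remains to check that the last sum in~\eqref{eq:sum} is at least $1$. Under Condition~\ref{itm:one} this is immediate. Under Condition~\ref{itm:two}, writing $x=a_1^2$, the sum is at least
\[
\sqrt{\frac x2}+\frac{3}{2\sqrt2}(1-x).
\]
This expression is concave in $x$. It exceeds $0.5+0.53$ at $x=1/2$, and it exceeds $0.524+0.477$ at $x=11/20$. It is therefore greater than $1$ on the whole interval.
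\end{proof}

Every unit vector not covered by the lemma has either one dominant coordinate or two large ones. We deal with these by induction on the dimension.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $S=c+\sum_ja_jB_j$. Since $S=(c+\sum_ja_j)+\sum_j(-a_j)(1-B_j)$, the statements for $q$ and for $1-q$ are equivalent. We may thus assume that $q\le1/2$.

Let $q_0=1-1/\sqrt2$, so that $\sqrt2\,q_0(1-q_0)=q_0$. We claim that the statement for $q_0$ implies it for every $q<q_0$. To see this, write $B_j=Z_jB_j'$, where $Z_j$ and $B_j'$ are Bernoulli variables with means $q/q_0$ and $q_0$, all independent. Conditioning on the $Z_j$ and then applying Jensen's inequality to the norm, we get
\[
\E|S|\ge q_0\,\E\|(a_1Z_1,\dots,a_nZ_n)\|\ge q_0\cdot\frac q{q_0}\,\|a\|=q\|a\|,
\]
as claimed.

From now on we fix $q\in[q_0,1/2]$ and put $K=\sqrt2\,q(1-q)$ and $r=1-2q$. Note that $K\le q$ and $r\ge0$. We prove that $\E|S|\ge K\|a\|$ by induction on $n$, simultaneously for all $c$ and $a$. There is nothing to prove if $n=0$ or $a=0$, so we may assume that $\|a\|=1$ and $|a_1|\ge\dots\ge|a_n|$. Put $\alpha=|a_1|$.

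We generate the coins as follows. Each index $j$ is \emph{active} with probability $2q$, and receives a uniform sign $\varepsilon_j$, with all choices independent. We set $B_j=(1+\varepsilon_j)/2$ if $j$ is active and $B_j=0$ otherwise. To average over a sign we use the identity
\begin{equation}
\label{eq:max}
\tfrac12\big(|t+h|+|t-h|\big)=\max\{|t|,|h|\}.
\end{equation}
In particular, if we condition on any set of active indices containing $j$, then averaging over $\varepsilon_j$ shows that the conditional expectation of $|S|$ is at least $|a_j|/2$.

Suppose first that $\alpha^2\ge11/20$. We condition on whether the index $1$ is active, and use the induction hypothesis if it is not. This gives
\begin{equation}
\label{eq:one}
\E|S|\ge q\alpha+rK\sqrt{1-\alpha^2}.
\end{equation}
If we write $\alpha=\cos\omega$ with $\omega\in[0,\pi/2]$, the right-hand side becomes $q\cos\omega+rK\sin\omega$, which is concave in $\omega$. So it is enough to check that it is at least $K$ when $\alpha=1$ and when $\alpha^2=11/20$. In the first case it equals $q\ge K$. In the second case $\sqrt{1-\alpha^2}>2/3$, and since $K=q(1+r)/\sqrt2$ we have
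\[
K-rK\sqrt{1-\alpha^2}\le\frac q{\sqrt2}\,(1+r)\Big(1-\frac{2r}3\Big)\le\frac q{\sqrt2}\cdot\frac{25}{24}<\frac q{\sqrt2}\sqrt{\frac{11}{10}}=q\alpha.
\]
Here we used that the quadratic in $r$ is largest at $r=1/4$. Thus~\eqref{eq:one} gives $\E|S|\ge K$.

By Lemma~\ref{lem:fourier}, we are left with the case in which $1/2<\alpha^2<11/20$ and $\beta:=|a_2|>1/2$. Put
\[
\gamma=\sqrt{1-\alpha^2-\beta^2}\qquad\text{and}\qquad Y=c+\frac{a_1+a_2}2+\sum_{j\ge3}a_jB_j.
\]
Now we condition on which of the indices $1$ and $2$ are active. With probability $r^2$ neither is, and then the conditional expectation of $|S|$ is at least $K\gamma$ by induction. The two events in which exactly one is active have probability $2qr$ each, and give conditional expectations of at least $\alpha/2$ and $\beta/2$. With probability $4q^2$ both are active. Then $S-Y=(a_1\varepsilon_1+a_2\varepsilon_2)/2$ is independent of $Y$, and takes each of the values $\pm(\alpha+\beta)/2$ and $\pm(\alpha-\beta)/2$ with probability $1/4$. By~\eqref{eq:max}, the conditional expectation of $|S|$ is at least
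\[
\frac{\alpha+\beta}4+\frac12\,\E\max\Big\{\frac{\alpha-\beta}2,\,|Y|\Big\}\ge\frac{\alpha+\beta}4+\frac{\alpha-\beta}{16}+\frac38K\gamma.
\]
In this step we bounded the maximum below by the average with weights $1/4$ and $3/4$, and used $\E|Y|\ge K\gamma$, which holds by induction. As $qr+q^2=q(1-q)$, the four events together give
\[
\E|S|\ge q(1-q)(\alpha+\beta)+\frac{q^2}4(\alpha-\beta)+\Big(r^2+\frac32q^2\Big)K\gamma.
\]
Let $x=(\alpha+\beta)/\sqrt2$ and $y=(\alpha-\beta)/\sqrt2\ge0$. We have
\[
\frac q{1-q}\ge\frac{q_0}{1-q_0}=\sqrt2-1>\frac25
\qquad\text{and}\qquad
r^2+\frac32q^2=\frac3{11}+\frac{11}2\Big(q-\frac4{11}\Big)^2\ge\frac3{11}.
\]
Dividing the bound on $\E|S|$ by $K$ therefore yields
\begin{equation}
\label{eq:two}
\frac{\E|S|}{K}\ge x+\frac{q}{4(1-q)}\,y+\Big(r^2+\frac32q^2\Big)\gamma\ge x+\frac y{10}+\frac{3\gamma}{11}.
\end{equation}
On the other hand, $1/\sqrt2<\alpha<3/4$ and $\beta>1/2$ imply that
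\[
x>\frac12+\frac1{2\sqrt2}>\frac56,\qquad y<\frac1{4\sqrt2}<\frac{11}{60},\qquad\gamma<\frac12.
\]
Since $x^2+y^2+\gamma^2=1$, it follows that
\[
1-x=\frac{y^2+\gamma^2}{1+x}\le\frac6{11}\Big(\frac{11}{60}\,y+\frac\gamma2\Big)=\frac y{10}+\frac{3\gamma}{11}.
\]
So the right-hand side of~\eqref{eq:two} is at least $1$, and the induction is complete.
\end{proof}

\end{document}
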